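\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title{The game theoretic $p$-Laplacian on sparse random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

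\begin{document}
\maketitle

\begin{abstract}
We consider semi-supervised learning with the game theoretic $p$-Laplacian, $p>d$, on a random geometric graph with $n$ vertices, length scale $h_n$ and finitely many labels. Calder proved convergence to a weighted $p$-harmonic function when $nh_n^q\gg\log n$ with $q=\max\{d+4,3d/2\}$. For uniformly distributed data we prove convergence for every $q>d$, which is the optimal range of exponents. For an arbitrary positive $C^2$ density we prove it for every $q>d+\max\{\frac23,\frac4{d+2}\}$. At the smallest of these length scales the graph operator is not pointwise consistent. We correct the test functions scale by scale, and control the linearized operator with a moment inequality for measure preserving flows of the point cloud.
\end{abstract}

\section{Introduction}

Graph-based semi-supervised learning extends a few known labels to a large data set by solving an equation on a graph whose edges join similar points. The classical choice is harmonic extension \cite{ZGL}, but it forgets the labels when their number stays fixed and the data set grows \cite{NSZ}. One remedy is to use a $p$-Laplacian with $p$ larger than the dimension $d$ of the data \cite{EA}. The variational graph $p$-Laplacian keeps the labels only under an upper bound on the length scale $h_n$ of the graph \cite{ST}. The game theoretic graph $p$-Laplacian \cite{MOS}, which comes from tug-of-war with noise \cite{PS}, needs no such bound. Calder \cite{C} proved that its solutions converge to a weighted $p$-harmonic function that attains the labels, provided $h_n\to0$ and
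\begin{equation}\label{eq:old}
nh_n^q/\log n\to\infty,\qquad q=\max\{d+4,3d/2\}.
\end{equation}

Condition \eqref{eq:old} asks for a dense graph. When $d\ge8$, each vertex must have more than $n^{1/3}$ neighbors, while a multiple of $\log n$ is enough for connectivity \cite{Pen}. Most of this gap comes from \emph{pointwise consistency}, that is, from requiring that the graph operator applied to a smooth function approximate the differential operator. This needs $q\ge d+2$ for the graph Laplacian and $q\ge3d/2$ for the graph $\infty$-Laplacian.

To our knowledge \eqref{eq:old} has not been weakened. Arroyo, Blanc and Parviainen \cite{ABP} and Han and Liu \cite{HL} treat Dirichlet problems in domains for all $p\ge2$, with an exponent above $3d+4$, and Shi \cite{Shi} treats a hypergraph variant with exponent $2d$. Sparse graphs are understood at the two ends of the range of $p$. For $p=\infty$, Bungert, Calder and Roith \cite{BCR1,BCR2} reach the connectivity scale by comparison with graph distance functions. For $p=2$, Armstrong and Venkatraman \cite{AV} homogenize harmonic functions on supercritical Poisson clouds using the variational structure. The game theoretic operator with $2<p<\infty$ has neither structure.

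In this paper we prove convergence far below the pointwise consistency regime, and for uniform data down to the connectivity exponent. The equation behaves like a diffusion with a small isotropic random drift. We remove its fluctuations one scale at a time, following the pattern of the renormalization arguments in \cite{BK,SZ,Kup}, and then use perturbed test functions in the manner of Evans \cite{Ev}.

The main difficulty is that the drift is determined by the optimal moves of the two players. It therefore depends discontinuously on the solution, and through the solution on distant points, so a central limit theorem for it does not follow from independence. We observe that tilting the gradient of the solution is equivalent to rotating the point cloud. The average drift is then the divergence of a vector field along measure preserving flows, and such a divergence can be estimated using first derivatives alone.

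\subsection{Main results}

Our setting is that of \cite{C}. Let $X_n$ consist of $n$ independent samples from a positive density $f\in C^2(\T^d)$ on the torus $\T^d=\R^d/\Z^d$. Let $\cO\subset\T^d$ be finite and nonempty, let $g:\cO\to\R$, and put $\X_n=X_n\cup\cO$. The kernel $\Phi:[0,\infty)\to[0,\infty)$ is $C^2$, is at least $1$ on $(0,1)$, vanishes on $[2,\infty)$, and satisfies
\begin{equation}\label{eq:kernel}
s\Phi(s)+\theta(s-s_0)^2\le s_0\Phi(s_0),\qquad 0\le s\le2,
\end{equation}
for some $s_0\in(0,2)$ and $\theta>0$. With $w_n(x,y)=\Phi(|x-y|/h_n)$, define
\begin{multline}\label{eq:L}
L_n^pu(x)=\frac{\sum_yw_n(x,y)(u(y)-u(x))}{\sum_yw_n(x,y)}\\
+\mu\Big(\max_yw_n(x,y)(u(y)-u(x))+\min_yw_n(x,y)(u(y)-u(x))\Big),
\end{multline}
where $y$ ranges over $\X_n$ and
\[
\mu=\frac{(p-2)\sigma}{s_0^2\Phi(s_0)},\qquad
\sigma=\frac{\int\Phi(|z|)z_1^2\,dz}{2\int\Phi(|z|)\,dz}.
\]
The learning problem and its continuum counterpart are
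\begin{gather}
L_n^pu_n=0\ \text{ in }X_n,\qquad u_n=g\ \text{ on }\cO,\label{eq:graph}\\
\dv(f^2|\nabla u|^{p-2}\nabla u)=0\ \text{ in }\T^d\setminus\cO,\qquad u=g\ \text{ on }\cO.\label{eq:pde}
\end{gather}

\begin{theorem}\label{thm:main}
Let $2\le d<p<\infty$. Suppose that $h_n\to0$ and $\liminf_{n\to\infty} nh_n^q>0$, where either
\begin{itemize}
\item[(i)] $f\equiv1$ and $q>d$, or
\item[(ii)] $q>q_d:=d+\max\{\frac23,\frac4{d+2}\}$.
\end{itemize}
Then with probability one \eqref{eq:graph} has a unique solution $u_n$ for all large $n$, and
\[\max_{\X_n}|u_n-u|\longrightarrow0,\]
where $u$ is the unique viscosity solution of \eqref{eq:pde}.
\end{theorem}

The discrete H\"older estimate of \cite{C} extends to the same length scales.

\begin{theorem}\label{thm:holder}
Under the hypotheses of Theorem \ref{thm:main}, let $0<\alpha<(p-d)/(p-1)$. There are $C,c>0$ such that for large $n$, with probability at least $1-\exp(-n^c)$,
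\[|u_n(x)-u_n(y)|\le C(|x-y|^\alpha+h_n^\alpha)\quad\text{for all }x,y\in\X_n.\]
\end{theorem}

\begin{remark}
The range in (i) is optimal. If $h_n=n^{-1/q}$ with $q\le d$, then with high probability the graph has isolated unlabeled vertices \cite{Pen}, and \eqref{eq:graph} does not determine $u_n$. In terms of degrees, $n^\eta$ neighbors per vertex suffice in case (i), for any $\eta>0$. In case (ii) with $d\ge4$, it suffices to have $n^{2/(3d+2)+\eta}$ neighbors.
\end{remark}

\begin{remark}
We expect convergence for every $f$ as soon as $nh_n^d/\log n\to\infty$, and we fall short of this in two ways. We use a bounded number of scales, and so need the degree to grow like some power of $n$. Also, for nonconstant $f$ the range $d<q\le q_d$ remains open. Comparing different densities requires dilating the point cloud. This does not preserve its law, so our moment inequality does not apply and we use a pointwise bound instead.
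\end{remark}

Section \ref{sec:max} collects what we need from the maximum principle. Section \ref{sec:cons}, the main part of the paper, proves consistency for corrected test functions. Theorems \ref{thm:holder} and \ref{thm:main} are deduced in Sections \ref{sec:reg} and \ref{sec:conv}.

\section{The maximum principle}\label{sec:max}

By \cite[Theorem 4]{C}, if every vertex is joined to $\cO$ by a path of positive weights, then \eqref{eq:graph} has a unique solution, and $\min g\le u_n\le\max g$.

Write $h=h_n$ and $N=nh^d$. Our hypothesis gives
\begin{equation}\label{eq:poly}
h^{-1}\le CN^{1/(q-d)},\qquad N\le n\le N^C.
\end{equation}
An event holds \emph{with overwhelming probability} (w.o.p.) if for some $c>0$ its probability is at least $1-\exp(-N^c)$ for large $n$.

Until Section \ref{sec:conv} we dilate space by $1/h$. The sample becomes an $h^{-1}\Z^d$-periodic set $X\subset\R^d$ of intensity $Nf_h$, where $f_h(x)=f(hx)$, and the weights become $w(x,y)=\Phi(|x-y|)$. We write $L$ for the operator \eqref{eq:L} in these units.

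\begin{lemma}\label{lem:max}
Let $x$ be a vertex with $Lu(x)=0$.
\begin{itemize}
\item[(a)] If $LU(x)<0$, then $u-U$ does not attain its maximum over the vertices of $B(x,2)$ at $x$.
\item[(b)] If $u\ge0$ in $B(x,2)$, then $u(y)\le Cu(x)$ for every vertex $y$ with $|y-x|\le1$.
\end{itemize}
\end{lemma}
\begin{proof}
At such a maximum $u(y)-u(x)\le U(y)-U(x)$ for every neighbor $y$, so $Lu(x)\le LU(x)$. This gives (a). In (b), the average and the minimum in \eqref{eq:L} are at least $-Cu(x)$. Hence the maximum is at most $Cu(x)$, and it remains to note that $w(x,y)\ge1$.
\end{proof}

\section{Consistency}\label{sec:cons}

In this section there are no labels, and the vertex set is $X$. When $\nabla\varphi\ne0$, put
\[\cH\varphi=\sigma\big(\Delta\varphi+(p-2)\Delta_\infty\varphi\big),\qquad
\cD\varphi=2\sigma\nabla\log f_h\cdot\nabla\varphi,\]
where $\Delta_\infty\varphi=|\nabla\varphi|^{-2}\nabla\varphi\cdot\nabla^2\varphi\nabla\varphi$.

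\begin{theorem}\label{thm:cons}
Assume the hypotheses of Theorem \ref{thm:main}. Let $V\subset\R^d$ be compact, let $\phi$ be smooth near $V$ with $\nabla\phi\neq0$ on $V$, and let $\eta>0$. There is $R_0$ such that the following holds w.o.p., with probability bounds uniform in $z\in\R^d$ and $R_0\le R\le1/h$. For $\varphi(x)=R\phi((x-z)/R)$, there is a function $U$ on the vertices within distance $2$ of $z+RV$ with $|U-\varphi|\le\eta R$ and
\[|LU-\cH\varphi-\cD\varphi|\le\eta/R\quad\text{in }X\cap(z+RV).\]
\end{theorem}

A Poisson variable of mean $n$ equals $n$ with probability at least $cn^{-1/2}$, so we may take $X$ to be a periodic Poisson process of intensity $Nf_h$. Our estimates will be uniform when $f$ is replaced by any function with values in $[\min f,\max f]$ and no larger $C^2$ norm.

We use the parameters
\[\eps=N^{-1/\max\{d,4\}},\qquad K=N^\delta,\qquad\omega=N^{\delta'},\qquad\kappa=K^{-8d},\]
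a number of iterations $m$, and a smoothness index $k\in\mathbb N+\frac12$. They are chosen in this order:
\begin{enumerate}
\item $\delta$ is small, depending on $d$ and $q$;
\item $\delta'$ is small and $m$ is large, depending also on $\delta$;
\item $k$ is large, and finally $n$ is large.
\end{enumerate}
Multiplicative constants $C$ may depend on everything but $n$, $R$ and $z$. The symbol $C_d$ denotes exponents that depend only on $d$. Thus $K^{C_d}$ is negligible against any power of $N$ that is fixed in terms of $d$ and $q$. A quantity is \emph{polynomially bounded} if it is at most $(N+\#X)^C$, where $\#X$ counts the points in one period and the exponent does not depend on $k$.

\subsection{Concentration of measure}

The first inequality below is standard. The second is an analogue for flows of Meyer's inequality for the Gaussian divergence (see \cite{CCLZ} for sharp forms), and its proof uses determinants in the spirit of Ramer's formula \cite{Ram}. Note that it involves no second derivatives and no independence.

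\begin{lemma}\label{lem:conc}
Let $r\ge2$ be an even integer.
\begin{itemize}
\item[(a)] Let $F$ be a function of finitely many independent variables, and let $F^i$ be its value after resampling the $i$th. Then
\[\|F-\E F\|_{L^r}\le r\Big(\sum_i\|F-F^i\|_{L^r}^2\Big)^{1/2}.\]
\item[(b)] Let $\partial_1,\dots,\partial_M$ generate commuting measure preserving flows on a probability space. Let $v_1,\dots,v_M$ be $C^1$ along the flows, and suppose that $v_i$ and $\partial_lv_i$ have all moments. Then
\[\Big\|\sum_i\partial_iv_i\Big\|_{L^r}\le2r\Big\|\Big(\sum_{i,l}(\partial_lv_i)^2\Big)^{1/2}\Big\|_{L^r}.\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) The Doob martingale differences of $F$ are conditional expectations of $F-F^i$. Apply Burkholder's inequality \cite{Bur} and Minkowski's inequality.

(b) After mollifying along the flows we may assume that the $v_i$ are smooth along them. Let $A=(\partial_lv_i)$, let $t=\tr A$, and let $H$ be the Hilbert--Schmidt norm of $A$. Since the $\partial_l$ commute, the Piola identity writes each principal minor of $A$ as $\sum_l\partial_lF_l$, which has mean zero. Hence
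\[0=\E\sum_{i_1,\dots,i_r}\det(A_{i_ai_b})_{a,b\le r}
=\E\sum_{\pi}\operatorname{sgn}(\pi)\prod_{\text{cycles }c\text{ of }\pi}\tr A^{|c|},\]
where $\pi$ runs over the permutations of $r$ letters. The identity contributes $t^r$. At most $r^i$ permutations move exactly $i$ letters, and $|\tr A^l|\le H^l$ for $l\ge2$. By H\"older's inequality,
\[\|t\|_{L^r}^r\le\sum_{i=2}^r(r\|H\|_{L^r})^i\|t\|_{L^r}^{r-i},\]
which is impossible if $\|t\|_{L^r}>2r\|H\|_{L^r}$.
\end{proof}

We will apply the lemma to polynomially bounded quantities that obey a good bound outside an event of probability $\exp(-N^c)$, where we may assume $c\le\delta'$. We always take $r\approx N^{c/2}\le\omega^{1/2}$. The exceptional event then contributes less than any power of $1/N$ to the $L^r$ norms. By Markov's inequality, a random variable exceeds three times its $L^r$ norm with probability at most $e^{-r}$.

Let $\Omega_0$ be the event that the following hold.
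\begin{itemize}
\item[(G1)] Every ball of radius $\omega N^{-1/d}$ meets $X$, and every cube of side $N^{-1/d}$ contains at most $\omega$ points.
\item[(G2)] For $x\in X$, and for $F(z)=z^\beta\Phi(|z|)$ or $F(z)=z^\beta\partial_{z_i}\Phi(|z|)$ with $|\beta|\le3$,
\[\Big|\frac1N\sum_{y\in X\setminus\{x\}}F(y-x)-\int F(z)f_h(x+z)\,dz\Big|\le\omega N^{-1/2}.\]
\item[(G3)] The same difference is at most $\omega N^{-1/(d+2)}$ for every $x\in\R^d$ and every $1$-Lipschitz $F$ supported in $B(0,4)$.
\end{itemize}
Bernstein's inequality and a union bound show that $\Omega_0$ holds w.o.p. For (G3), apply them to the numbers of points in a grid of cubes of side about $N^{-1/(d+2)}$. On $\Omega_0$ all degrees are comparable to $N$.

\subsection{Pointwise consistency}

By \eqref{eq:kernel} and the regularity of $\Phi$, for every unit vector $e$ and $|z|\le3$ we have
\begin{equation}\label{eq:quad}
c|z-s_0e|^2\le s_0\Phi(s_0)-\Phi(|z|)\,e\cdot z\le C|z-s_0e|^2.
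\end{equation}
Fix $\Gamma$ such that $3/\Gamma\le|\nabla\phi|\le\Gamma/3$ on $V$.

\begin{lemma}\label{lem:point}
On $\Omega_0$, let $x\in X$, $\Gamma^{-1}\le|\nabla\varphi(x)|\le\Gamma$ and $|\nabla^2\varphi(x)|\le1$. Then
\[|L\varphi-\cH\varphi-\cD\varphi|(x)\le C\big(\omega^2\eps^2+h^2+|\nabla^2\varphi(x)|^2+\|\nabla^3\varphi\|_{L^\infty(B(x,2))}\big).\]
\end{lemma}
\begin{proof}
By Taylor expansion and (G2), the average in \eqref{eq:L} is $\sigma\Delta\varphi+\cD\varphi$ up to the stated error, since $N^{-1/2}\le\eps^2$. Put $b=\nabla\varphi(x)$, $e=b/|b|$ and $z=y-x$. Up to third derivatives,
\[w(x,y)(\varphi(y)-\varphi(x))=\Phi(|z|)\,b\cdot z+\tfrac12s_0^2\Phi(s_0)\Delta_\infty\varphi(x)+O(|\nabla^2\varphi(x)||z-s_0e|).\]
By \eqref{eq:quad}, and by (G1) for the lower bound, the maximum over $y$ is $|b|s_0\Phi(s_0)+\frac12s_0^2\Phi(s_0)\Delta_\infty\varphi(x)$ up to the stated error. The minimum is treated in the same way near $-s_0e$.
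\end{proof}

If $R\le\eps^{-2}/K$, this proves Theorem \ref{thm:cons} with $U=\varphi$. For the rest of the section we assume that
\[\eps^{-2}/K\le R\le1/h.\]

\subsection{Construction of the correctors}

We will define maps $\varphi\mapsto U_j(\varphi),E_j(\varphi)$ with $LU_j\approx\cH\varphi+E_j$, where the error $E_j$ is smooth at a scale $S_j$ that grows with $j$. The scales $S_j$, and the bounds $a_j$ on the second derivatives of $\varphi$, are
\begin{gather*}
S_0=K^{10d},\qquad S_1=S_0^4,\qquad S_{j+1}=KS_j\quad(j\ge1),\\
a_0=S_0\eps^2,\qquad a_1=\min\big\{\tfrac12a_0,\ \max\{K^{C_*}N^{-1/2},K/R\}\big\},\qquad a_{j+1}=\omega K^{-d/2}a_j\quad(j\ge1),
\end{gather*}
where $C_*\ge10d$ is a sufficiently large constant depending only on $d$. Let $J\ge1$ be the last index with $a_J\ge K^{1/2}/R$. By \eqref{eq:poly}, $J$ is bounded in terms of $d$, $q$ and $\delta$, and we take $\delta'$ so small that $\omega^{8J}\le K$. Then
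\begin{equation}\label{eq:small}
a_jS_{j+1}\le K^{C_d}\eps^2,\qquad S_J\le K^{C_d}\eps^2R,\qquad h\le K^{-1/2}a_j\qquad(0\le j\le J).
\end{equation}
In case (ii) there is also $c_*=c_*(d,q)>0$ such that
\begin{equation}\label{eq:caseii}
\eps^2S_J+hS_J^2\le K^{C_d}N^{-c_*}.
\end{equation}
This is clear if $J=1$. If $J\ge2$, then $a_1>K/R$, so $a_1\le K^{C_*}N^{-1/2}$ and $S_J^{d/2}\le K^{C_d}N^{-1/2}R$. Since $N^{1/(q_d-d)}=N^{1/2}\eps^{-d}$ and $q>q_d$, \eqref{eq:poly} gives the bound on $\eps^2S_J$. The bound on $hS_J^2$ then follows from $S_J^2\le S_J\cdot S_J^{d/2}$ and $N^{-1/2}\le\eps^2$. This is our only use of $q>q_d$.

Write $\|v\|_{l,s}=\|v(s\,\cdot)\|_{C^l}$ for the scaled H\"older norms, and set
\[\cC_j=\big\{\varphi:\R^d\to\R\ :\ \Gamma^{-1}+j/K\le|\nabla\varphi|\le\Gamma-j/K,\quad\|\nabla^2\varphi\|_{k,S_j}\le a_j\big\}.\]
Fix a smooth radial function $0\le\chi\le1$ that equals $1$ on $B(0,2)$ and is supported in $B(0,3)$. Fix also a smooth positive radial function $\nu$ with $\nu(b)=|b|$ for $|b|\ge1/(2\Gamma)$, and put
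\[\hat e(b)=b/\nu(b),\qquad\cA_e\varphi=\sigma(\Delta\varphi+(p-2)\,e\cdot\nabla^2\varphi\,e).\]
We extend $\cH$ to all functions by $\cH\varphi=\cA_{\hat e(\nabla\varphi)}\varphi$, which changes nothing on $\cC_0$. The definitions below make sense for every configuration $X$, and are not restricted to $\varphi\in\cC_j$.

\medskip\noindent\emph{The first scale.}
Let $\tilde L$ be obtained from $L$ by replacing the maximum with
\[\vartheta\log\sum_y\chi(y-x)\exp\big(w(x,y)(u(y)-u(x))/\vartheta\big),\qquad\vartheta=hN^{-2}\nu(\nabla\varphi(x)),\]
and the minimum with the same expression with $-\vartheta$ in place of $\vartheta$. On $\Omega_0$ we have $|\tilde Lu-Lu|\le C\vartheta\log N$. With $\tau=(1+2\mu\|\Phi\|_\infty)^{-1}$, the derivative of $u\mapsto u+\tau\tilde Lu$ is a stochastic matrix.

Let $T=S_0^3$ and $t_*=\lceil T\log^2N\rceil$. For $W:X\to\R$ define $\cF(W)=v_{t_*}$, where
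\begin{equation}\label{eq:inner}
v_0=0,\qquad v_{t+1}=(1-T^{-1})\big(v_t+\tau\tilde L(\varphi+v_t)-\tau\cH\varphi\big)+T^{-1}W.
\end{equation}
For $x\in\R^d$ put
\[\cP v(x)=\frac{\sum_y\chi((y-x)/S_0)\,v(y)}{1+\sum_y\chi((y-x)/S_0)}.\]
Let $W_0=0$ and $W_{i+1}=(I-\cP)\cF(W_i)$, and define
\[U_0(\varphi)=\varphi+\cF(W_m),\qquad E_0(\varphi)=\frac{\cP\cF(W_m)}{\tau(T-1)}.\]

\medskip\noindent\emph{From $j$ to $j+1$.}
Write $s=S_j$ and $S=S_{j+1}$. Let $G_e$ be $\chi(\cdot/S)$ times the fundamental solution of $-\cA_e$. When $d=2$ we take the logarithm as a function of $x/S$. Then $P_e=\delta_0+\cA_eG_e$ is smooth, has integral one, is supported in $B(0,3S)$, and satisfies $|\nabla^lP_e|\le C_lS^{-d-l}$. Moreover,
\begin{equation}\label{eq:schauder}
S^{-2}\|G_e*r\|_{l,s}+S^{-1}\|\nabla G_e*r\|_{l,s}+(\log N)^{-1}\|\nabla^2G_e*r\|_{l,s}\le C_l\|r\|_{l,s}
\end{equation}
for $l\in\mathbb N+\frac12$. For the last term, cut the kernel at radius $s$, use Schauder estimates for the inner part, and note that the outer part of $\nabla^2G_e$ has $L^1$ norm at most $C\log N$. The same bounds hold for derivatives in $e$.

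Let $e(x)$ be $\hat e$ evaluated at the average of $\nabla\varphi$ with weight $\chi((\cdot-x)/S)$. Put $Gr(x)=(G_{e(x)}*r)(x)$ and $Pr(x)=(P_{e(x)}*r)(x)$. Starting from $r_0=0$, let
\begin{equation}\label{eq:outer}
\varphi_i=\varphi+Gr_i,\qquad r_{i+1}=E_j(\varphi_i)+Q(r_i),\qquad Q(r)=\cH(\varphi+Gr)-\cH\varphi+r-Pr.
\end{equation}
Define $U_{j+1}(\varphi)=U_j(\varphi_m)$ and $E_{j+1}(\varphi)=Pr_m$. Rearranging \eqref{eq:outer} gives
\begin{equation}\label{eq:identity}
\cH\varphi_m+E_j(\varphi_m)=\cH\varphi+E_{j+1}(\varphi)+r_{m+1}-r_m.
\end{equation}

We will vary both the function and the points. For a function $\psi$ and a vector field $\zeta$, write
\[\dot E_j(\varphi)[\psi,\zeta]=\frac{d}{dt}\Big|_{t=0}E_j\big(\varphi+t\psi,\{y+t\zeta(y):y\in X\}\big),\qquad
\|(\psi,\zeta)\|_s=\|\nabla\psi\|_{k,s}+s^{-1}\|\zeta\|_{k+1,s}.\]

\begin{lemma}\label{lem:structure}
Let $0\le j\le J$. Put $\rho_0=S_1$, and $\rho_j=100mS_j$ for $j\ge1$.
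\begin{itemize}
\item[(a)] $U_j(\varphi)(x)$ and $E_j(\varphi)(x)$ depend only on $\varphi$ and $X$ in $B(x,\rho_j/2)$.
\item[(b)] $E_j$ is odd in $\varphi$ and is unchanged by adding a constant to $\varphi$. It commutes with isometries of $\R^d$ acting on $(\varphi,X)$.
\item[(c)] Suppose that $\nabla\varphi$, $\nabla\psi$ and $\zeta$ are polynomially bounded in $C^3$. Then $E_j(\varphi)(x)$ and $\dot E_j(\varphi)[\psi,\zeta](x)$ are polynomially bounded. So are their Lipschitz constants with respect to $x$ and to $(\nabla\varphi,\nabla\psi,\zeta)\in C^3$.
\end{itemize}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow from the definitions. In (c) for $j=0$, the first derivatives of $v_t$, and their derivatives in $\varphi$ and $W$, solve linear recursions with substochastic matrices and polynomially bounded sources. They are therefore polynomially bounded at time $t_*$. Note that the sums appearing in denominators and logarithms are at least $1$. The rest of the construction is a bounded number of compositions, and by \eqref{eq:schauder} with $l=3/2$ these lose no derivatives.
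\end{proof}

Differentiating (b) along an infinitesimal rigid motion $\xi$ gives
\begin{equation}\label{eq:rigid}
\dot E_j(\varphi)[0,\xi]=\dot E_j(\varphi)[\xi\cdot\nabla\varphi,0]-\xi\cdot\nabla E_j(\varphi).
\end{equation}
We use three further consequences of the construction.

\emph{Localization.} All our maps have finite range. Estimates for $\dot E_j$ are accordingly understood in local form: the norm on the left is over any ball $B(x,S_j)$, and the norms on the right are over $B(x,\rho_j)$. In particular $\psi$ and $\zeta$ may be polynomials.

\emph{Nets.} Let $j'=\max\{j,1\}$. Consider an upper bound on $|E_j(\varphi)-\cD\varphi|(x)$ or on $|\dot E_j(\varphi)[\psi,\zeta](x)|$. Suppose it holds with probability $1-\exp(-N^c)$ for each fixed $x$, each $\varphi\in\cC_{j'}$, and each $(\psi,\zeta)$ with $\dv\zeta=0$ and $\|(\psi,\zeta)\|_{S_{j'}}\le1$. Then w.o.p.\ it holds for all of them at once, with an additional error $h/N$.

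Indeed, by periodicity and Lemma \ref{lem:structure}, it suffices to check $N^C$ points $x$ and, for each, an $N^{-C}$-net of the data in $C^3(B(x,\rho_j))$. Since $\rho_j\le CS_{j'}$, such a net has at most $\exp(N^{C'/(k-3)})$ elements \cite{KT}, with $C'$ independent of $k$. The finitely many exponents $c$ that occur below do not depend on $k$ either, so the union bound succeeds when $k$ is large.

\emph{Interpolation.} If $\|v\|_\infty\le A$, and $\|v\|_{l,s}\le C_lN^CA$ for all $l$, then $\|v\|_{k,s}\le\omega A$. This follows from $\|v\|_{k,s}\le C_l\|v\|_\infty^{1-k/l}\|v\|_{l,s}^{k/l}$ with $l$ large.

\subsection{The first scale}

Put $\beps=S_0^2\eps$. In this subsection $\|\cdot\|$ is the supremum norm, and $\osc$ is the largest oscillation over a ball of radius $3$.

\begin{lemma}\label{lem:base}
On $\Omega_0$, for every $\varphi\in\cC_0$, every $l$ and every constant $\Lambda$,
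\begin{gather}
|U_0-\varphi|\le1,\qquad|LU_0-\cH\varphi-E_0|\le h/N,\qquad\|E_0\|_{l,S_0}\le C_lK\eps^2,\label{eq:base0}\\
\|\dot E_0[\psi,0]\|_{l,S_0}\le C_l\big(\beps\|\nabla\psi\|+\beps\|\nabla^2\psi\|+\|\nabla^3\psi\|\big),\label{eq:base1}
\end{gather}
and
\begin{multline}\label{eq:base2}
\|\dot E_0[0,\zeta]-\Lambda\|_{l,S_0}\le C_l\Big(\|\Lambda+2\sigma\nabla\varphi\cdot\nabla\dv\zeta\|+|\Lambda|/N+\beps\|(\nabla\varphi\cdot\nabla)\zeta\|\\
+\beps^2(\|\zeta\|+\|\nabla\zeta\|)+\beps\|\nabla^2\zeta\|+\osc\nabla^2\zeta\Big).
\end{multline}
\end{lemma}

\begin{proof}
1. \emph{The linearized operator.} Let $u=\varphi+v$ with $\|v\|\le\beps^2$. For $x\in X$ put $b=\nabla\varphi(x)$, $e=b/|b|$, $z=y-x$ and $\Psi(z)=\Phi(|z|)\,b\cdot z$. Then $w(x,y)(u(y)-u(x))=\Psi(z)+O(\beps^2)$. The derivative of $\tilde L$ at $u$ is
\[\cL\psi(x)=\sum_y\Big(\frac1{\sum_{y'}w(x,y')}+\mu\pi^+(x,y)+\mu\pi^-(x,y)\Big)w(x,y)(\psi(y)-\psi(x)),\]
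where $\pi^\pm(x,\cdot)$ are the probability weights of the smoothed maximum and minimum. By \eqref{eq:quad} and (G1), $\pi^\pm(x,\cdot)$ has mass at most $e^{-N}$ outside $B(x\pm s_0e,C\beps)$.

2. \emph{Smoothing.} Let $\|y_0\|\le1$ and $y_{t+1}=(I+\tau\cL_t)y_t$, where each $\cL_t$ is as in Step 1. We claim that
\begin{equation}\label{eq:mix}
|y_t(x)-y_t(x')|\le C(S_0t^{-1/2}+S_0^{-1/2})\quad\text{for }|x-x'|\le3S_0,\ 1\le t\le t_*.
\end{equation}
Up to an error $O(\beps)$, one step consists of averaging with probability $\tau$, jumping according to $\pi^\pm$ with probability $\beta=\tau\mu\Phi(s_0)$ each, and otherwise staying put. The average of a bounded function is Lipschitz. So the modulus of continuity $o_t$ of $y_t$ satisfies
\[o_{t+1}(r)\le(1-\tau)\,o_t(r+C\beps)+C(r+\beps).\]
Hence $o_t(r)\le C(r+\beps)$ for $t\ge\log^2N$, and $y_t$ is then within $C\beps$ of a bounded $C$-Lipschitz function $\bar y_t$ on $\R^d$.

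On a ball of radius $\rho_0$ the direction $e$ is constant up to $\beps$. There, by (G1) and (G3),
\[\bar y_{t+1}=\lambda*\bar y_t+O(\beps+\omega N^{-1/(d+2)}),\qquad
\lambda=\tau\bar\Phi+\beta\delta_{s_0e}+\beta\delta_{-s_0e}+(1-\tau-2\beta)\delta_0,\]
where $\bar\Phi$ is $\Phi(|\cdot|)$ normalized to have integral one. Since $\Phi$ is nonnegative and $C^2$, with $\Phi(0)>0$, we have $|\Phi'|^2\le C\Phi$. Thus $\bar\Phi$ has finite Fisher information, and $\|\nabla\bar\Phi^{*i}\|_{L^1}\le Ci^{-1/2}$. Conditioning on the number of averaging steps shows that $\lambda^{*t}$ differs from its translate by $x-x'$ by at most $CS_0t^{-1/2}$ in total variation. Applying this from time $\lceil t/2\rceil$ to time $t$ proves \eqref{eq:mix} for $t\ge2\log^2N$. For smaller $t$ it is trivial.

3. \emph{Contraction.} By Lemma \ref{lem:point}, $\|\tilde L\varphi-\cH\varphi\|\le CK\eps^2$, so $\|v_t\|\le CTK\eps^2+\|W\|$ in \eqref{eq:inner}. Step 1 therefore applies to all $v_t$ when $\|W\|\le C'TK\eps^2$. The derivative of $\cF$ is a sum over $t<t_*$ of products of $t$ matrices $I+\tau\cL$, with weights $T^{-1}(1-T^{-1})^t$. By \eqref{eq:mix} and $|1-\cP1|\le C/N$, the map $(I-\cP)\cF$ has Lipschitz constant at most $CS_0^{-1/2}$ on this ball. It preserves the ball if $C'$ is large.

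For large $m$ we obtain $\|W_{m+1}-W_m\|\le h/N^2$. Also $\|v_{t_*+1}-v_{t_*}\|\le e^{-\log^2N}$. Rearranging \eqref{eq:inner} at $t=t_*$, and using $\|\cP v\|_{l,S_0}\le C_l\|v\|$, gives \eqref{eq:base0}.

4. \emph{Variations.} Let $F$ be the derivative of $\tilde L(\varphi+v)-\cH\varphi$ in the direction $(\psi,\zeta)$, with the values of $v$ attached to the moving points. Suppose that $\|F-\Lambda\|\le A$ for all $v$ as in Step 1. By \eqref{eq:inner}, the derivative of $\cF(W)$ at fixed $W$ is $\tau(T-1)\Lambda+O(T(A+|\Lambda|/N))$. Moving the points changes $\cP v$ at rate $O(\|\zeta\|\|v\|)$. The contraction in Step 3 now gives
\[\|\dot W_i\|\le CT(A+|\Lambda|/N+\beps^2\|\zeta\|),\qquad
\|\dot E_0-\Lambda\|_{l,S_0}\le C_l(A+|\Lambda|/N+\beps^2\|\zeta\|).\]
It remains to compute $F$. The terms in which $\vartheta$ or $\chi$ is differentiated carry a factor $O(1/N)$ and are absorbed in the errors below.

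If $\zeta=0$, Step 1 and (G2) give
\[\cL\psi=\cA_e\psi+O(\beps\|\nabla\psi\|+\beps\|\nabla^2\psi\|+\|\nabla^3\psi\|).\]
The derivative of $\cH$ is $\cA_e\psi+O(a_0\|\nabla\psi\|)$, and \eqref{eq:base1} follows.

If $\psi=0$, put $\dot z=\zeta(y)-\zeta(x)$ and work modulo $O(\beps^2(\|\zeta\|+\|\nabla\zeta\|))$. The derivative of $w(x,y)(u(y)-u(x))$ is then $\dot z\cdot\nabla\Psi(z)$. The derivative of $\cH\varphi$ at the moving point is negligible. So is the contribution of the denominator in \eqref{eq:L}, since the average itself is $O(\beps^2)$. In $B(\pm s_0e,C\beps)$ we have
\[|\nabla\Psi|\le C\beps,\qquad|\dot z|\le C\big(|(b\cdot\nabla)\zeta(x)|+\beps\|\nabla\zeta\|+\|\nabla^2\zeta\|\big),\]
which bounds the contribution of the maximum and minimum.

In the average we expand $\dot z$ to second order and use (G2) to replace sums by integrals. Integration by parts gives
\[\frac{\int\dot z\cdot\nabla\Psi\,dz}{\int\Phi(|z|)\,dz}=-\frac{\int\Psi(z)\dv\zeta(x+z)\,dz}{\int\Phi(|z|)\,dz}=-2\sigma\,b\cdot\nabla\dv\zeta(x)+O(\osc\nabla^2\zeta).\]
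This proves \eqref{eq:base2}.
\end{proof}

When $d>4$, the fluctuations of $E_0$ are much smaller than \eqref{eq:base0} suggests.

\begin{lemma}\label{lem:cell}
Let $d>4$, $\varphi\in\cC_0$ and $x\in\R^d$. Then w.o.p.
\[|E_0(\varphi)(x)-\E E_0(\varphi)(x)|\le K^{C_d}N^{-1/2}.\]
\end{lemma}
\begin{proof}
Cover $B(x,\rho_0)$ by at most $K^{C_d}N$ disjoint cubes of side $\eps=N^{-1/d}$. By Lemma \ref{lem:conc}(a), it suffices to show that $E_0(\varphi)(x)$ changes by at most $K^{C_d}/N$ between two configurations in $\Omega_0$ that differ in one cube.

Let $z$ be the center of that cube and $e=\hat e(\nabla\varphi(z))$. Number all the steps \eqref{eq:inner} consecutively, $t\le(m+1)t_*$. Let $V_t$ be the set of points of either configuration within distance $C(t+1)\beps$ of $\{z+is_0e:i\in\Z,\ |i|\le t\}$. By (G1), $\#V_t\le K^{C_d}$.

If $y\notin V_{t+1}$, then up to a negligible error the smoothed maximum and minimum at $y$ involve only points outside $V_t$. The points of $V_t$ affect the average at $y$, and $\cP$, by at most $C\#V_t/N$. By monotonicity, the largest discrepancy between the two iterations outside $V_t$ obeys
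\[D_{t+1}\le(1-T^{-1})D_t+T^{-1}D'+K^{C_d}/N,\]
where $D'$ is the corresponding discrepancy of the current input $W_i$. Each of the $m+1$ rounds thus replaces $D'$ by at most $2D'+K^{C_d}/N$, which proves the claim.
\end{proof}

\subsection{From one scale to the next}

The next lemma is deterministic. We use the notation of \eqref{eq:outer}.

\begin{lemma}\label{lem:step}
Let $0\le j<J$, $s=S_j$, $S=S_{j+1}$ and $a=a_j$. Suppose that on all of $\cC_j$,
\begin{equation}\label{eq:hyp}
\|E_j\|_{k,s}\le\omega^{-2}a,\qquad\|\dot E_j[\psi,0]\|_{k-1,s}\le K^{-9d}\big(S^{-1}\|\nabla\psi\|_\infty+\|\nabla^2\psi\|_{k-1,s}\big).
\end{equation}
Let $\varphi\in\cC_{j+1}$. Then $\varphi_i\in\cC_j$, $|\varphi_i-\varphi|\le aS^2$ and $|\nabla\varphi_i-\nabla\varphi|\le aS$ for all $i$. Moreover $|r_{m+1}-r_m|\le h/N$, $\|E_{j+1}(\varphi)\|_{l,S}\le C_la$ for all $l$, and
\begin{gather}
\|E_{j+1}(\varphi)-PE_j(\varphi)\|_\infty\le C\kappa\|E_j(\varphi)\|_{k-1,s},\label{eq:step0}\\
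\big\|\dot E_{j+1}(\varphi)[\psi,\zeta]-P\dot E_j(\varphi_{m-1})[\psi,\zeta]\big\|_{l,S}\le C_l\big(\kappa\Theta+\omega a\|\nabla\psi\|_{k,S}\big),\label{eq:step1}
\end{gather}
where $\Theta=\max_{i\le m}\|\dot E_j(\varphi_i)[\psi,\zeta]\|_{k-1,s}$. Finally, when $\psi=0$, the total derivative of $X\mapsto E_j(\varphi_{m-1},X)$ along $\zeta$, which includes the dependence of $\varphi_{m-1}$ on $X$, is $\dot E_j(\varphi_{m-1})[0,\zeta]+O(\kappa\Theta)$.
\end{lemma}
\begin{proof}
Consider $r$ in the convex set $\|r\|_{k,s}\le a/\omega$. Since $\|\nabla e\|_{l,S}\le C_la$, the bounds \eqref{eq:schauder} hold for $G$, and so $\varphi+Gr\in\cC_j$. Put $e'=\hat e(\nabla\varphi+\nabla Gr)$. As $\cA_eG_e=P_e-\delta_0$,
\[Q(r)=(\cA_{e'}-\cA_{e(x)})Gr+(\cA_{e'}-\cA_{\hat e(\nabla\varphi)})\varphi+Q'(r),\]
where $Q'$ collects the terms of $\cA_{e(x)}Gr$ in which a derivative falls on the parameter $e(x)$ of the kernel. We have
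\[\|e'-e\|_{k,s}\le CaS,\qquad\|e'-\hat e(\nabla\varphi)\|_{k,s}\le CS\|r\|_{k,s}.\]
The product rule and \eqref{eq:schauder} now give three bounds:
\begin{itemize}
\item $\|Q(r)\|_{k,s}\le\omega aS\|r\|_{k,s}$;
\item the derivative of $Q$ in $r$ has norm at most $\omega aS$ for $\|\cdot\|_{k-1,s}$;
\item the derivative of $Q$ in $\varphi$, in the direction $\psi$, is at most $\omega a\|\nabla\psi\|_{k,S}$ in the same norm.
\end{itemize}
By \eqref{eq:hyp}, the last bound also covers the change of $E_j(\varphi+Gr)$ caused by the dependence of $G$ on $\varphi$.

By \eqref{eq:small}, \eqref{eq:schauder} and \eqref{eq:hyp}, the map $r\mapsto E_j(\varphi+Gr)+Q(r)$ therefore preserves our set and has Lipschitz constant at most $\kappa$ for $\|\cdot\|_{k-1,s}$. Since $r_1=E_j(\varphi)$ and $\|Pr\|_{l,S}\le C_l\|r\|_\infty$, this proves every assertion up to \eqref{eq:step0}.

Differentiating \eqref{eq:outer} gives
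\[\big\|\dot r_{i+1}-\dot E_j(\varphi_i)[\psi,\zeta]\big\|_{k-1,s}\le\kappa\|\dot r_i\|_{k-1,s}+C\omega a\|\nabla\psi\|_{k,S}.\]
Hence $\|\dot r_i\|_{k-1,s}\le2\Theta+C\omega a\|\nabla\psi\|_{k,S}$. The dependence of $P$ on $\varphi$ contributes at most $C_la\|\nabla\psi\|_\infty$, and \eqref{eq:step1} follows. The last assertion follows by applying \eqref{eq:hyp} to the direction $G\dot r_{m-1}$.
\end{proof}

\subsection{The induction}

Let $\gamma_j=\omega^{2(j-1)}/S_0$. For $1\le j\le J$, let $\Omega_j$ be the event that $\Omega_{j-1}$ occurs and that, for all $\varphi\in\cC_j$,
\begin{gather}
\|E_j(\varphi)-\cD\varphi\|_\infty\le K^{-d}a_j,\qquad\|E_j(\varphi)\|_{k,S_j}\le\omega^{-2}a_j,\label{eq:A}\\
\|\dot E_j(\varphi)[\psi,\zeta]\|_{k-1,S_j}\le\gamma_jS_j^{-1}\|(\psi,\zeta)\|_{S_j}\quad\text{whenever }\dv\zeta=0.\label{eq:B}
\end{gather}

\begin{proposition}\label{prop:ind}
For $0\le j\le J$, the event $\Omega_j$ holds w.o.p.
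\end{proposition}

We first record some consequences of $\Omega_j$. It implies \eqref{eq:hyp}, by Lemma \ref{lem:base} if $j=0$, and because $K\gamma_j\le K^{-9d}$ if $j\ge1$. For $\varphi\in\cC_j$, all functions used at lower levels therefore lie in their classes, and $\nu$ is evaluated only well inside the region where $\nu(b)=|b|$. Consequently $E_j(t\varphi)=tE_j(\varphi)$ for $t$ near $1$, and
\begin{equation}\label{eq:euler}
\dot E_j(\varphi)[\varphi,0]=E_j(\varphi).
\end{equation}
For a constant vector $\xi$ and $j\ge1$, \eqref{eq:rigid}, \eqref{eq:A} and \eqref{eq:B} give
\begin{equation}\label{eq:transl}
\|\dot E_j(\varphi)[0,\xi]\|_{k-1,S_j}\le C|\xi|a_j/S_j.
\end{equation}

For nonconstant $f$ we also need fields that are not divergence free. The point of the next lemma is that a dilation orthogonal to the gradient costs only about $\eps^2$.

\begin{lemma}\label{lem:comp}
In case (ii), on $\Omega_j$, let $\varphi\in\cC_j$ and $x\in\R^d$. The following hold with the norms on the left taken over $B(x,S_j)$.
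\begin{itemize}
\item[(a)] For $\zeta\in C^2$, we have $\|\dot E_j(\varphi)[0,\zeta]\|_{k-1,S_j}\le C\sum_{i=0}^2S_j^{i-1}\|\nabla^i\zeta\|_\infty$.
\item[(b)] Let $\zeta$ be a homogeneous quadratic polynomial in $\cdot-x$ with coefficients bounded by $1$, and let $\Lambda=-2\sigma\nabla\varphi(x)\cdot\nabla\dv\zeta$. Then $\|\dot E_j(\varphi)[0,\zeta]-\Lambda\|_{k-1,S_j}\le C\kappa$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:step1}, bounds on $\dot E_j[0,\zeta]$ grow by at most a constant factor from one level to the next. So (a) follows from \eqref{eq:base2} with $\Lambda=0$, since $\beps^2S_J\le1$ by \eqref{eq:caseii}.

We claim next that for $j\ge1$ and any matrix $B$ with $|B|\le1$,
\begin{equation}\label{eq:dil}
\|\dot E_j(\varphi)[0,B(\cdot-x)]\|_{k-1,S_j}\le CK^{C_d}\big(\eps^2+\eps|B\nabla\varphi(x)|\big).
\end{equation}
For $j=1$ this follows from \eqref{eq:base2} and \eqref{eq:step1}. To pass from $j$ to $j+1$, let $y\in B(x,\rho_{j+1})$ and write $B(\cdot-x)=B(\cdot-y)+B(y-x)$. The first part is covered by \eqref{eq:dil} at $y$, where $|\nabla\varphi_i(y)-\nabla\varphi(x)|\le Ca_jS_{j+1}\le\eps$. The second contributes at most $CKa_j$ by \eqref{eq:transl}. Now \eqref{eq:step1} proves the claim.

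For $j=0,1$, (b) follows from \eqref{eq:base2}, \eqref{eq:step1} and $P1=1$. To pass from $j\ge1$ to $j+1$, expand $\zeta$ about $y\in B(x,\rho_{j+1})$. By induction, the quadratic part contributes $\Lambda+O(\kappa)$ to $\dot E_j(\varphi_i)$ near $y$. The constant part is $O(S_{j+1}^2)$, and we apply \eqref{eq:transl}. The linear part has a matrix of size $O(S_{j+1})$. We split it into a traceless matrix and a multiple of the projection onto $\nabla\varphi_i(y)^\perp$, and apply \eqref{eq:B} and \eqref{eq:dil} respectively. Together these contribute at most
\[C\big(Ka_jS_{j+1}+K\gamma_j+K^{C_d}\eps^2S_{j+1}\big)\le C\kappa.\]
We conclude by \eqref{eq:step1}.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $j<J$, and suppose that $\Omega_j$ holds w.o.p., uniformly over the densities allowed above. Then for $\varphi\in\cC_{j+1}$ and $x\in\R^d$,
\[|\E E_j(\varphi)(x)-\cD\varphi(x)|\le C\kappa a_{j+1}.\]
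\end{lemma}
\begin{proof}
Take $x=0$ and $\varphi(0)=0$. By Lemma \ref{lem:structure}(c), the complement of $\Omega_j$ is negligible in the expectations below. The path $\varphi_t(y)=\varphi(ty)/t$ stays in $\cC_j$ and joins $\varphi$ to $\ell(y)=\nabla\varphi(0)\cdot y$. Applying \eqref{eq:hyp} along it, with $\rho_j\le S_{j+1}$, shows that
\[|E_j(\varphi)(0)-E_j(\ell)(0)|\le C\kappa a_{j+1}\quad\text{on }\Omega_j.\]
By Lemma \ref{lem:structure}(b), $E_j(\ell,-X)(0)=-E_j(\ell,X)(0)$. So $E_j(\ell)(0)$ has mean zero when the intensity is constant. This settles case (i).

In case (ii), let $\E_t$ be the expectation for the intensity $N\varrho_t$, where $\varrho_t=(1-t)f_h(0)+tf_h$. With $e_1$ the first coordinate vector, the field
\[\zeta_t(y)=-\frac{e_1}{\varrho_t(y)}\int_0^{y_1}\big(f_h(s,y_2,\dots,y_d)-f_h(0)\big)\,ds\]
solves $\partial_t\varrho_t+\dv(\varrho_t\zeta_t)=0$. Its flow therefore transports these Poisson processes into one another on $B(0,\rho_j)$, and
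\[\frac d{dt}\E_tE_j(\ell)(0)=\E_t\dot E_j(\ell)[0,\zeta_t](0).\]
On this ball $\zeta_t=\zeta'+\zeta_t''$. Here $\zeta'$ is homogeneous quadratic with coefficients $O(h)$ and $\nabla\dv\zeta'=-\nabla\log f_h(0)$, while $|\nabla^i\zeta''_t|\le Ch^2\rho_j^{3-i}$ for $i\le2$. By Lemma \ref{lem:comp}, the derivative above equals
\[\cD\varphi(0)+O(\kappa h+K^{C_d}h^2S_J^2).\]
By \eqref{eq:small} and \eqref{eq:caseii} the error is $O(\kappa a_{j+1})$. Integrate over $t\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ind}]
We argue by induction, for all the allowed densities at once. The second bound in \eqref{eq:A} follows from the first by interpolation, since $|\cD\varphi|\le Ch\le CK^{-1/2}a_j$. So we only prove the first bound and \eqref{eq:B}.

1. \emph{The event $\Omega_1$.} Let $\dv\zeta=0$ and $\|(\psi,\zeta)\|_{S_1}\le1$. Lemma \ref{lem:base} gives $\Theta\le CS_1^{-2}$ in \eqref{eq:step1}, and \eqref{eq:B} follows. If $a_1=a_0/2$, then \eqref{eq:A} follows from \eqref{eq:base0} and \eqref{eq:step0}.

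Otherwise $d>4$ and $a_1\ge K^{C_*}N^{-1/2}$. For $C_*$ large, Lemmas \ref{lem:cell} and \ref{lem:mean} and a net show that w.o.p.\ $\|E_0(\varphi)-\cD\varphi\|_\infty\le K^{-2d}a_1$ for all $\varphi\in\cC_1$. Interpolation gives $\|E_0(\varphi)\|_{k,S_0}\le a_1$. Now \eqref{eq:A} follows from \eqref{eq:step0} and the bound
\begin{equation}\label{eq:PD}
|P\cD\varphi-\cD\varphi|\le CS_{j+1}ha_{j+1}\le\kappa a_{j+1},\qquad\varphi\in\cC_{j+1}.
\end{equation}

2. \emph{The size of $E_{j+1}$.} Suppose that $\Omega_j$ holds w.o.p., where $1\le j<J$. Write $s=S_j$, $S=Ks$, $a=a_j$ and $\gamma=\gamma_j$. Fix $x$ and $\varphi\in\cC_{j+1}$, and write $P(y)$ for the deterministic kernel $P_{e(x)}(x-y)$. For any function $Y$,
\begin{equation}\label{eq:lattice}
\int P(y)Y(y)\,dy=\int_{[0,6\rho_j)^d}\sum_iP(y_i)Y(y_i)\,dz,
\end{equation}
where the $y_i$ are the points of $z+6\rho_j\Z^d$ in $B(x,3S)$. There are at most $CK^d$ of them, and $|P|\le CS^{-d}$.

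Take $Y=E_j(\varphi)-\cD\varphi$. The variables $Y(y_i)$ are independent. By Lemma \ref{lem:conc}(a) and \eqref{eq:A}, the integral \eqref{eq:lattice} differs from its mean by at most $CrK^{-d/2}K^{-d}a$ in $L^r$. Combining this with Lemma \ref{lem:mean}, \eqref{eq:step0} and \eqref{eq:PD}, we find that w.o.p.
\[|E_{j+1}(\varphi)-\cD\varphi|(x)\le C\omega^{1/2}K^{-3d/2}a+C\kappa a\le\tfrac12K^{-d}a_{j+1}.\]
A net gives \eqref{eq:A} at level $j+1$.

3. \emph{Reduction of \eqref{eq:B} to linear flows.} Fix also $(\psi,\zeta)$ with $\dv\zeta=0$ and $\|(\psi,\zeta)\|_S\le1$. Write $\varphi'=\varphi_{m-1}$, which is random, and work on $\Omega_j$. Since $\|(\psi,\zeta)\|_s\le CK$, we have $\Theta\le CK\gamma/s$ in \eqref{eq:step1}. Hence
\begin{equation}\label{eq:red}
\dot E_{j+1}(\varphi)[\psi,\zeta](x)=\int P(y)\,\dot E_j(\varphi')[\psi,\zeta](y)\,dy+O(\gamma/S).
\end{equation}
Here and below we use that $K^{C_d}a\le\gamma/S$, by \eqref{eq:small}.

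Expand $\psi$ and $\zeta$ to first order about $y$. On $B(y,\rho_j)$ the remainders have $\|\cdot\|_s$ norm $O(1/K)$, so they contribute $O(\gamma/S)$ by \eqref{eq:B}. The constant $\psi(y)$ contributes nothing, and $\zeta(y)$ contributes $O(Ka)$ by \eqref{eq:transl}.

Put $b=\nabla\varphi(y)$ and write $\nabla\psi(y)=tb+A^{\mathsf T}b$, with $A$ antisymmetric and $|t|+|A|\le C$. Let $\xi=A(\cdot-y)$. Up to a constant, the linear part of $\psi$ differs from $t\varphi'+\xi\cdot\nabla\varphi'$ by a function whose gradient has $\|\cdot\|_{k,s}$ norm $O(aS)$ on $B(y,\rho_j)$. By \eqref{eq:B}, \eqref{eq:euler} and \eqref{eq:rigid}, its contribution is therefore $\dot E_j(\varphi')[0,\xi](y)+O(Ka)$. We conclude that
\begin{equation}\label{eq:Y}
\dot E_j(\varphi')[\psi,\zeta](y)=Y(y)+O(\gamma/S),\qquad Y(y):=\dot E_j(\varphi')[0,B_y(\cdot-y)](y),
\end{equation}
where $B_y=\nabla\zeta(y)+A$ is deterministic, bounded and traceless.

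4. \emph{Cancellation.} By \eqref{eq:B} we have $|Y|\le C\gamma/s$, and we must gain a factor $1/K$ by averaging. The values $Y(y_i)$ are not independent, because they all depend on $\varphi'$. We will show that their weighted sum is nearly a divergence.

Fix $z$ in \eqref{eq:lattice}. In coordinates centered at $y_i$, and with $B=B_{y_i}$, define the field $\xi_i$ by
\[(\xi_i)_\alpha(y)=\frac1d\sum_{\beta=1}^d\frac{\partial}{\partial y^\beta}\Big(\chi(y/\rho_j)\big((By)^\alpha y^\beta-(By)^\beta y^\alpha\big)\Big).\]
It is divergence free, is supported in $B(y_i,3\rho_j)$, equals $B_{y_i}(\cdot-y_i)$ on $B(y_i,2\rho_j)$, and satisfies $\|(0,\xi_i)\|_s\le C$. The fields $\zeta_i=f_h(y_i)\xi_i/f_h$, extended periodically, have disjoint supports and satisfy $\dv(f_h\zeta_i)=0$. Moving the points along them defines commuting flows that preserve the law of $X$. Let $\partial_i$ be their generators.

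In case (i), $\zeta_i=\xi_i$. In case (ii), Lemma \ref{lem:comp}(a) and \eqref{eq:caseii} give
\[\|\dot E_j[0,\zeta_i-\xi_i]\|_{k-1,s}\le Chs\le\kappa\gamma/s\quad\text{on all of }\cC_j.\]
Now set $v_i(X)=P(y_i)\,E_j(\varphi'(X),X)(y_i)$. By the last assertion of Lemma \ref{lem:step}, \eqref{eq:B} and locality, on $\Omega_j$ we have
\[\partial_lv_i=P(y_i)\big(\mathbf 1_{\{l=i\}}Y(y_i)+O(\kappa\gamma/s)\big).\]
Since $\kappa K^d\le1$, this matrix has Hilbert--Schmidt norm at most $CS^{-d}K^{d/2}\gamma/s$, and its trace is $\sum_iP(y_i)Y(y_i)+O(S^{-d}\gamma/s)$. Off $\Omega_j$ all these quantities are polynomially bounded. Lemma \ref{lem:conc}(b) and \eqref{eq:lattice} yield
\[\Big\|\int P(y)Y(y)\,dy\Big\|_{L^r}\le CrK^{-d/2}\frac\gamma s\le Cr\frac\gamma S,\]
where we used $d\ge2$.

By \eqref{eq:red} and \eqref{eq:Y}, w.o.p.\ $|\dot E_{j+1}(\varphi)[\psi,\zeta](x)|\le\frac12\omega\gamma/S$. A net gives the bound $\omega\gamma/S$ for all $x$, $\varphi$, $\psi$ and $\zeta$ at once. By \eqref{eq:step1} all higher norms are at most $C_lK\gamma/s$, so interpolation gives \eqref{eq:B} with $\gamma_{j+1}=\omega^2\gamma$.
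\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
Suppose that $\Omega_J$ occurs. Around each point of $z+RV$, on a ball of radius $cR$, the function $\varphi$ agrees with a member of $\cC_J$. To see this, cut off the difference between $\varphi$ and its tangent plane, and recall that $a_J\ge K^{1/2}/R$. Since $\rho_J=o(R)$ by \eqref{eq:small}, $U=U_J(\varphi)$ is well defined by locality.

Lemmas \ref{lem:base} and \ref{lem:step} give $|U-\varphi|\le1+\sum_{j<J}a_jS_{j+1}^2=o(R)$. By \eqref{eq:base0}, \eqref{eq:identity}, \eqref{eq:A} and the maximality of $J$,
\[|LU-\cH\varphi-\cD\varphi|\le K^{-d}a_J+Ch/N\le CK^{-1/2}/R.\qedhere\]
\end{proof}

\section{Regularity}\label{sec:reg}

As in \cite{C}, we compare with powers of the distance, and use the $\infty$-Laplace term at the scale of the graph. Our barriers live on annuli, so we iterate over dyadic radii.

\begin{proof}[Proof of Theorem \ref{thm:holder}]
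We keep the dilated units and write $u=u_n$. By (G1) the graph is connected w.o.p., so $u$ exists and is bounded.

1. Fix $\alpha<\beta<(p-d)/(p-1)$. Apply Theorem \ref{thm:cons} to $\phi(x)=|x|^\beta$ and $V=\{\frac14\le|x|\le4\}$, with $\eta$ small. We have
\[\cH\phi=\sigma\beta\big(\beta(p-1)+d-p\big)|x|^{\beta-2}<0,\qquad|\cD\varphi|\le Ch.\]
So $LU<0$ on the annulus if $R_0\le R\le r_0/h$, where $r_0$ is small. We also take $r_0$ smaller than the original distance between any two labels.

A union bound covers all centers in $\Z^d$ within one period and all radii $R=2^iR_0$. We may enlarge $R_0$ so that moving the center by a bounded amount is harmless. Then w.o.p., for every vertex $z$ and every such $R$, there is a function $W$ with
\[\big|W-(|x-z|/R)^\beta\big|\le2\eta,\qquad LW<0\quad\text{for }R/3\le|x-z|\le3R,\]
provided there is no label in $B(z,4R)\setminus\{z\}$.

2. Let $z$ be a vertex, let $R_1\le r_0/h$, and suppose that $B(z,R_1)\setminus\{z\}$ contains no label. Put $M(r)=\max_{|x-z|\le r}u$ and $D(r)=M(r)-M(r/2)$. For $4R\le R_1$, the function
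\[\bar W=\frac{W-2^{-\beta}+3\eta}{2^\beta-2^{-\beta}}\]
is nonnegative for $R/2-2<|x-z|\le R/2$, and is at least $1$ for $2R-2<|x-z|\le2R$. By Lemma \ref{lem:max}(a),
\[u\le M(R/2)+\big(M(2R)-M(R/2)\big)\bar W\]
between these two layers; this is trivial if $M(2R)=M(R/2)$. For small $\eta$ we have $\bar W\le(1+2^\alpha)^{-1}$ where $|x-z|\le R$. Therefore
\begin{equation}\label{eq:decay}
D(R)\le2^{-\alpha}D(2R).
\end{equation}

3. Let $x^*$ be a vertex at which $M(R_0)$ is attained. If $x^*\ne z$, then by (G1) it is joined to $z$ by a chain of at most $CR_0$ unlabeled vertices in $B(z,R_0+1)$, with steps of length at most $1$. Apply Lemma \ref{lem:max}(b) to $M(2R_0)-u$ along this chain. This gives $M(R_0)-u(z)\le CD(2R_0)$, which also holds if $x^*=z$. Summing \eqref{eq:decay}, and repeating the argument for $-u$, we obtain
\begin{equation}\label{eq:local}
|u(x)-u(z)|\le C\Big(\frac{1+|x-z|}{1+R_1}\Big)^\alpha\osc_{B(z,R_1)}u\qquad\text{for }x\in B(z,R_1).
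\end{equation}
When $R_1\le8R_0$ this is trivial.

4. For a label $z$, take $R_1=r_0/h$. Since $u$ is bounded, we get $|u(x)-u(z)|\le Ch^\alpha(1+|x-z|)^\alpha$ for every vertex $x$.

For an unlabeled vertex $z$, let $R_1$ be the smaller of $r_0/h$ and the distance from $z$ to the labels. The estimate at the nearest label, or the boundedness of $u$, gives $\osc_{B(z,R_1)}u\le Ch^\alpha(1+R_1)^\alpha$. It also gives the desired bound when $|x-z|\ge R_1$. For $|x-z|<R_1$ we use \eqref{eq:local}. Undoing the dilation completes the proof.
\end{proof}

\section{Convergence proof}\label{sec:conv}

We return to the original units, and write
\[\mathcal N\phi=\Delta\phi+(p-2)\Delta_\infty\phi+2\nabla\log f\cdot\nabla\phi.\]
A function $u\in C(\T^d)$ is a viscosity subsolution of the equation in \eqref{eq:pde} if $\mathcal N\phi(x_0)\ge0$ whenever $\phi$ is smooth, $u-\phi$ has a local maximum at $x_0\notin\cO$, and $\nabla\phi(x_0)\ne0$. It is a viscosity solution of \eqref{eq:pde} if $\pm u$ are subsolutions and $u=g$ on $\cO$. Since $p>2$, test functions with vanishing gradient impose no condition, so this agrees with the definition in \cite{C}. By \cite[Theorem 7]{C}, \eqref{eq:pde} has exactly one viscosity solution when $p>d\ge2$ and $f\in C^2(\T^d)$ is positive.

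\begin{proof}[Proof of Theorem \ref{thm:main}]
1. Consider pairs $(V,\phi)$, where $V$ is a closed ball of radius less than $1/4$ that avoids $\cO$, and $\phi$ is a quadratic polynomial with $\nabla\phi\ne0$ and $\mathcal N\phi<0$ on $V$. We require the center, radius and coefficients to be rational, so there are countably many pairs.

By Theorem \ref{thm:cons} with $R=1/h_n$ and the Borel--Cantelli lemma, the following holds with probability one. For each pair there are functions $\phi_n$ with $\max_{\X_n\cap V}|\phi_n-\phi|\to0$ and $L_n^p\phi_n<0$ in $\X_n\cap V$ for large $n$. Also with probability one, (G1) and the estimate of Theorem \ref{thm:holder} hold for all large $n$. Fix a realization with these properties.

2. Extend $u_n$ to $\T^d$ by its value at a nearest vertex. By the Arzel\`a--Ascoli theorem for asymptotically equicontinuous sequences \cite[Lemma 4.2]{MPR}, every subsequence has a further subsequence that converges uniformly to some $u\in C(\T^d)$, and $u=g$ on $\cO$. By uniqueness, it suffices to show that $u$ is a viscosity solution.

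3. Suppose that $u-\phi_0$ has a local maximum at $x_0\notin\cO$, with $\nabla\phi_0(x_0)\ne0$ and $\mathcal N\phi_0(x_0)<0$. Add a small multiple of $|x-x_0|^2$ to the second order Taylor polynomial of $\phi_0$, take a small ball around $x_0$, and perturb both to have rational data. This gives a pair $(V,\phi)$ as in Step 1 with
\[\max_V(u-\phi)>\max_{\partial V}(u-\phi).\]
For large $n$ in the subsequence, $u_n-\phi_n$ then attains its maximum over $\X_n\cap V$ at a vertex at distance more than $2h_n$ from $\partial V$. This contradicts Lemma \ref{lem:max}(a). Hence $u$ is a subsolution. Since $L_n^p$ is odd, the same argument applies to $-u$.
\end{proof}

\end{document}
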